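# Online Grammar Compression and the Approximation Ratio of Sequential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A grammar compressor represents a string by a context-free grammar that generates only that string. Its approximation ratio compares the size of its output with the size of the smallest such grammar. For Sequential, the online compressor of Yang and Kieffer, Charikar et al. (IEEE Trans. Inf. Theory 2005) placed this ratio between $\Omega(n^{1/3})$ and $O((n/\log n)^{3/4})$. We improve both bounds and determine the exponent. The ratio is $O(n^{2/3}\log^{1/3}n)$ over every alphabet, and it is $\Omega(n^{2/3}/\log^2 n)$ already for binary strings. Both proofs build on the way Blocki, Lee and Yepes-Garcia analyze the sensitivity of LZ77, by identifying each relevant block with an offset and a length. We also show that the ratio of the LZMW compressor is $\sqrt n$ up to logarithmic factors, where the previous bounds were $\Omega(n^{1/3})$ and $O((n/\log n)^{2/3})$.

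## 1 Introduction

Grammar compression replaces repeated parts of a string by nonterminals. Finding the smallest grammar is NP-hard, although it can be approximated within a logarithmic factor [5, 11]. Several well-known compressors use a simple online rule instead. One of them is Sequential [14], a refinement of Sequitur [10]. It reads the input once, always takes the longest phrase that it already knows, and creates a rule whenever two adjacent symbols repeat. Yang and Kieffer [14] used it to construct universal codes for stationary ergodic sources.

Universality says little about highly repetitive inputs, whose smallest grammar may have only polylogarithmic size. Charikar et al. [5] therefore studied the worst-case approximation ratios of the classical compressors. For LZ78 and Bisection they determined the exponent of $n$, and Bannai et al. [2] later removed the remaining logarithmic gaps. For Sequential they obtained only the bounds $\Omega(n^{1/3})$ and $O((n/\log n)^{3/4})$. To our knowledge, neither has been improved. We address the following question.

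> *By what power of $n$ can the grammar built by Sequential exceed the smallest grammar?*

Our starting point is an argument about a different problem. Blocki, Lee and Yepes-Garcia [4] showed that one substitution changes the number of LZ77 blocks by $O(n^{2/3})$. Apart from one exception, each block that gets split is copied from around the edited position, and no two such blocks have the same offset and length. Hence $O(\ell^2)$ of them have length at most $\ell$, and at most $n/\ell$ are longer. Their lower bound lists substrings around the edit for quadratically many choices of offset and length.

Neither half applies directly to Sequential. Its output is governed by *pairs* of blocks, and a pair has an offset and two lengths. Counting all three parameters gives the old exponent $3/4$. For the lower bound, an explicit list of offsets and lengths would itself require a large grammar.

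*Notations.* We write $|w|$ for the length of a string $w$ and $w^k$ for its $k$-fold repetition. The input has length $n\ge2$. Logarithms have base 2, and all implicit constants are absolute.

### 1.1 Our Contributions

**From Grammar Size to Pairs of Blocks.** We group the phrases of Sequential into blocks. We show that the output size is controlled by the number of distinct blocks and the number of distinct pairs of adjacent blocks. See Section 3.

**The Approximation Ratio of Sequential.** Our main result is that the exponent is $2/3$.

**Theorem 1 (informal).** *On a string whose smallest grammar has size $g$, Sequential outputs a grammar of size $O(g^{1/3}n^{2/3}\log(2n/g))$. Its approximation ratio is $O(n^{2/3}\log^{1/3}n)$ and, even on binary strings, $\Omega(n^{2/3}/\log^2n)$. (See Theorems 2 and 3.)*

For the upper bound, the $g$ rule boundaries of a smallest grammar play the role of the edited position. We view a short block as a pointer from the offset where it starts to the offset where it ends. Greedy parsing moves each pointer only forward, so pointers change $O(g\ell^2)$ times in total. One change can create many potential pairs. A heavy-edge argument shows that the parser realizes only $O(\log\ell)$ of them per change, on average. See Section 4.

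For the lower bound, we make Sequential enumerate the offsets and lengths itself. The input repeats one fixed string. In each copy the parser runs through $\Theta(n^{1/3})$ offsets and then lengthens one of its phrases by a letter. The next copy is therefore parsed differently. See Section 5.

**The Approximation Ratio of LZMW.** LZMW [9] learns a pair of phrases the first time it sees it. We prove that its ratio lies between $\Omega(\sqrt n/\log^2n)$ and $O(\sqrt{n\log n})$. See Section 6.

For both compressors a polylogarithmic gap remains.

### 1.2 Related Work

The closest work is that of Charikar et al. [5]. Their "$mk$ lemma" bounds the number of distinct substrings of a string with a small grammar, and our Lemma 1 is a form of it. Their lower bound for Sequential already loads the grammar with windows of the form $a^iba^j$, and their lower bound for LZ78 uses a periodic input to make the parser visit many offsets. Our construction borrows both devices. Its new ingredients are a way to load polynomially many windows with a grammar of polylogarithmic size, and a way to parse one string differently in each repetition.

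Badkobeh et al. [1] proved the bounds $\Omega(n^{1/3})$ and $O((n/\log n)^{2/3})$ for LZMW and for the related scheme LZD [7]. We do not settle LZD, and our results do not cover the original Sequitur.

The order $n^{2/3}$ for the sensitivity of LZ77 was obtained independently by Fujie et al. [6]. Bathie et al. [3] and Inenaga [8] treat several edits. Heavy and light edges in a changing forest are due to Sleator and Tarjan [12]. Our upper bound for LZMW resembles the analysis of path splitting by Tarjan and van Leeuwen [13].

## 2 Preliminaries

**Definition 1 (Grammar).** A *grammar* for $w$ is an acyclic context-free grammar with one rule per nonterminal that generates $w$. The string generated by a symbol is its *expansion*. The *size* of a grammar is the total length of its right-hand sides, and $g(w)$ is the smallest size of a grammar for $w$. A *digram* is a pair of adjacent symbols in a right-hand side.

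**Definition 2 (Approximation Ratio).** The approximation ratio of a compressor $\mathcal C$ is $\alpha_{\mathcal C}(n)=\max_{|w|=n}|\mathcal C(w)|/g(w)$, where $|\mathcal C(w)|$ is the size of the output grammar.

We use the following standard facts from [5]:
$$\Omega(\log n)\le g(w)\le n,\qquad g(uv)\le g(u)+g(v)+2,\qquad g(u^k)\le g(u)+O(\log k).\tag{1}$$

**Lemma 1.** *Let $g=g(w)$ and $m\ge2$. There are at most $g$ strings, called* frames, *each of length at most $2m$, such that every substring of $w$ of length at most $m$ occurs in a frame. In particular, $w$ has at most $2gm$ distinct substrings of each length up to $m$.*

The short proof is in Appendix A.

*The Sequential Compression Scheme.* We follow the description in [5]. The start rule is initially empty. From now on, "nonterminal" excludes the start symbol. Each *step* does the following.

1. The next *phrase* is the longest prefix of the unread input that is the expansion of a nonterminal, or the next letter if there is no such prefix. Its symbol is appended to the start rule.
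2. If the last two symbols of the start rule form a digram that also occurs elsewhere in the grammar, without overlap, both occurrences are replaced by a new nonterminal with that digram as its rule. We call such a step a *merge*.
3. If a nonterminal now occurs only once, it is replaced by its right-hand side and its rule is deleted.

We denote the final grammar by $\mathsf{Seq}(w)$. The table shows a run on $w=abcabcab$.

| Input read | Last step merges? | Start rule | Other rules |
|---|---|---|---|
| $abca$ | no | $abca$ | none |
| $abcab$ | yes | $XcX$ | $X\to ab$ |
| $abcabc$ | yes | $YY$ | $Y\to abc$ |
| $abcabca$ | no | $YYa$ | $Y\to abc$ |
| $abcabcab$ | yes | $YYZ$ | $Y\to Zc,\ Z\to ab$ |

## 3 From Grammar Size to Pairs of Blocks

A *block* consists of the phrase of a non-merging step together with the phrases of all merges that directly follow it. It is *simple* if it has one phrase and *compound* otherwise. This gives a factorization $w=B_1\cdots B_t$, which in the example is $a\,|\,b\,|\,c\,|\,abc\,|\,ab$. Let $G_j$ be the grammar after block $B_j$, and let $G_0$ be the initial grammar.

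The next lemma is essentially due to Yang and Kieffer [14]. We prove it in Appendix A.

**Lemma 2.** *If $B_j$ is simple, then $G_j$ is $G_{j-1}$ with one symbol appended to the start rule. If $B_j$ is compound, with phrase symbols $Y_1,\dots,Y_k$, then $G_j$ arises from $G_{j-1}$ by*

- *appending a new nonterminal $X$ to the start rule,*
- *replacing one occurrence of $Y_1\cdots Y_k$ in $G_{j-1}$ by $X$, and*
- *adding the rule $X\to Y_1\cdots Y_k$.*

Let $t_c$ be the number of compound blocks. A simple block adds 1 to the size and a compound block adds 2, so
$$|\mathsf{Seq}(w)|=t+t_c.\tag{2}$$

**Lemma 3.** *The compound blocks are distinct strings. Moreover, if $i<j$ and $B_i$ is a prefix of $B_jB_{j+1}\cdots B_t$, then $|B_i|\le|B_j|$.*

*Proof.* By Lemma 2, the expansions of the nonterminals of $G_{j-1}$ are exactly the compound blocks among $B_1,\dots,B_{j-1}$. Every earlier block is one of these expansions or a letter. The first phrase of $B_j$ is the longest of these strings that matches the unread input, which proves the second statement. A compound block is strictly longer than its first phrase, so it differs from all earlier blocks. ∎

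In particular, a block determines its symbol. Let $\pi$ be the number of distinct pairs $(B_{j-1},B_j)$ with $2\le j\le t$.

**Lemma 4.** $|\mathsf{Seq}(w)|\le 1+2\pi+6t_c$.

*Proof.* Appending the symbol of $B_j$ creates an occurrence of a digram, which we call *link $j$*. Consider the replacement of $Y_1\cdots Y_k$ in Lemma 2. Links inside this occurrence move to the new rule unchanged. At most two links straddle its ends, and we call these *destroyed*. Thus at most $2t_c$ links are ever destroyed.

Call $j$ a *repeat* if $(B_{i-1},B_i)=(B_{j-1},B_j)$ for some $i\le j-2$. For each distinct pair, at most two of its indices are not repeats. At most $t_c$ repeats have $B_j$ compound.

Let $j$ be a repeat with $B_j$ simple, and take the largest $i\le j-2$ with the same pair. The step that appends $B_j$ is not a merge. Only link $j-1$ can overlap link $j$ at that moment, so link $i$ has already been destroyed. If $j<j'$ lead to the same $i$, then $j'=j+1$ by the maximality of $i$. There are therefore at most $4t_c$ such repeats.

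Altogether $t-1\le2\pi+5t_c$, and (2) finishes the proof. ∎

## 4 Upper Bound for the Approximation Ratio of Sequential

Write $g=g(w)$, fix an integer $\ell\ge2$, and put $Q=n/\ell+g\ell^2$. At most $n/\ell$ blocks are longer than $\ell$. Lemmas 1 and 3 therefore give
$$t_c\le n/\ell+2g\ell^2\le 2Q.\tag{3}$$
It remains to bound $\pi$.

### 4.1 Mapping Blocks to Offsets

Cut $w$ into *segments* of length $\ell$, the last possibly shorter. A segment is *full* if at least $\ell$ letters follow it. Apply Lemma 1 with $m=2\ell$. For each full segment, fix an occurrence in some frame of that segment together with the next $\ell$ letters.

A *node* is an offset $0,\dots,|F|$ in a frame $F$, and different frames have different nodes. Each frame has at most $N=4\ell+1$ nodes.

A block is *internal* if it lies within one full segment. Every other block contains a cut or lies in the last $2\ell$ letters, so at most $n/\ell+2\ell$ blocks are not internal. The fixed occurrence maps an internal block to the part of a frame between two nodes $p<q$. We call $p\to q$ its *arc*. An arc determines the string of its block.

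**Claim 1.** *If internal blocks $B_i$ and $B_j$ with $i<j$ have arcs $p\to q$ and $p\to q'$, then $q\le q'$.*

*Proof.* The $\ell$ letters of $w$ beginning at the start of $B_j$ lie within its segment and the following $\ell$ letters. They therefore equal the $\ell$ letters of the frame that follow $p$. Since $|B_i|\le\ell$, the block $B_i$ is a prefix of them. Now apply Lemma 3. ∎

Process the internal blocks from left to right, and let the *parent* of a node $p$ be the endpoint of the latest arc leaving $p$. Arcs go to the right, so this defines a forest whose trees have at most $N$ nodes. A block is an *update* if it sets or changes a parent.

By Claim 1, a node never returns to a former parent. Hence *no two updates have the same starting node and the same length*, and
$$\text{the number of updates is at most }4g\ell^2.\tag{4}$$
This is our counterpart of the uniqueness of offsets in [4].

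### 4.2 Counting Pairs with Heavy Edges

Let $s(p)$ be the number of nodes in the subtree of $p$. A forest edge $p\to q$ is *heavy* if $s(p)>s(q)/2$, and *light* otherwise. A node has at most one heavy child. A path towards a root has at most $\log N$ light edges, since $s$ increases along the path and at least doubles across each light edge.

A *heavy triple* is a path $p\to q\to r$ in the current forest whose first edge is heavy.

**Claim 2.** *An update creates at most $2\log N+3$ heavy triples.*

*Proof.* Suppose the parent of $x$ becomes $y'$. At most one new heavy triple starts at $x$, and at most one has $x$ in the middle. Any other new heavy triple was already a path, and its first edge has turned heavy. To count such edges, perform the update in two halves.

First detach $x$ from its old parent $y$, if it has one. This lowers $s$ by the same amount at every node of the path from $y$ to its root, and nowhere else. No edge of this path turns heavy. So an edge that turns heavy enters a node $q$ of the path from outside. Then either $q=y$, or the path edge entering $q$ is now light. At most $1+\log N$ edges turn heavy.

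Next attach $x$ to $y'$. This raises $s$ only on the path from $y'$ to its root. An existing edge that turns heavy must lie on this path and must have been light. There are at most $\log N$ such edges. ∎

**Lemma 5.** $\pi=O(Q\log\ell)$.

*Proof.* Call an index $j\ge2$ *regular* if $B_{j-1}$ and $B_j$ are internal, lie in the same segment, and are not updates. By (4) and the bounds on cuts and non-internal blocks, $O(Q)$ indices are not regular. The regular indices thus form $O(Q)$ maximal intervals.

Within one interval the forest does not change, and the arcs of the blocks form a path towards a root. So each interval has at most $\log N$ indices $j$ for which the arc of $B_{j-1}$ is light.

For every other regular index, the arcs of $B_{j-1}$ and $B_j$ form a heavy triple, and this triple determines the pair $(B_{j-1},B_j)$. The initial forest has no edges. By (4) and Claim 2, only $O(Q\log N)$ heavy triples ever exist. Adding the three contributions proves the lemma. ∎

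**Theorem 2.** *For every string $w$ of length $n$ with $g=g(w)$,*
$$|\mathsf{Seq}(w)|=O\big(g^{1/3}n^{2/3}\log(2n/g)\big).$$
*Consequently, $\alpha_{\mathsf{Seq}}(n)=O(n^{2/3}\log^{1/3}n)$.*

*Proof.* Choose $\ell=1+\lceil(n/g)^{1/3}\rceil$. Then $Q=O(g^{1/3}n^{2/3})$ and $\log\ell=O(\log(2n/g))$. The first bound follows from Lemma 4, Lemma 5 and (3). Dividing by $g$ gives $O((n/g)^{2/3}\log(2n/g))$, and $g=\Omega(\log n)$ by (1). ∎

## 5 Lower Bound for the Approximation Ratio of Sequential

We construct binary strings of length $O(L^3)$ that have grammars of size $O(\log^2L)$ and on which Sequential produces $\Omega(L^2)$ blocks.

### 5.1 String Construction

Over the alphabet $\{a,b\}$, define the *windows* and the four *separators*
$$P_r=a^r\,b\,a^{r+1}\quad(r\ge0),\qquad \sigma_0=b^{16},\quad\sigma_1=b^4,\quad\tau_0=b^2,\quad\tau_1=b^8.$$

> **The Construction of the String $\mathsf{BinStr}(L)$, for $L=2^k\ge8$.**
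>
> 1. Begin with $b^{33}\,a\,b^3\,a\,\sigma_0$.
> 2. For $s=0,\dots,k-1$, put $K=2^s$, $A=a^K$, $h=\lceil K/2\rceil$ and $e=s\bmod2$.
>    - For each $R\in\{K,K+h\}$ with $R<2K$, in increasing order, append
>      $$\mathsf{Grow}(K,R)=T_0C_1T_1\cdots C_{h-1}T_{h-1}\ \tau_e\ T_{h-1}C_{h-1}\cdots T_1C_1T_0\ \sigma_e,$$
>      where $T_i=A\,P_{R-K+i}\,A$ and $C_i=P_{R-i}$.
>    - Then append $\mathsf{Double}(K)=A\,A\,\tau_e\,A\,A\,\sigma_{1-e}$.
> 3. Put $H=L/8$ and $e=k\bmod 2$. Append $H$ copies of
>    $$\mathsf{Round}=a^{L+2H}b\,\big(a^{L+3H}b\,a^{L+3H+1}b\big)^H a^{L+3H+2}\ \tau_e\ a^{L+4H}b\,a^{L+4H+2}\ \sigma_e.$$

Parts 1 and 2 teach Sequential the windows $P_0,\dots,P_{L-1}$ and the string $a^L$. Part 3 produces most of the output.

**Claim 3.** *$\mathsf{BinStr}(L)$ has length $O(L^3)$ and a grammar of size $O(\log^2L)$.*

We defer the calculation to Appendix B.

### 5.2 Analyzing Sequential on $\mathsf{BinStr}(L)$

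We identify symbols with their expansions. A string is *available* if it is a letter or the expansion of a current nonterminal. A digram is *new* if it has no other occurrence in the grammar.

We follow the run step by step. Throughout, every expansion will be a separator, a power of $a$, or a string $a^xba^y$ with $y\ge1$, and no two expansions of the last kind will have the same $x$. After Part 1, every maximal run of $b$'s is a single letter or a separator. The phrases are then determined by three rules.

- **(R1)** A separator at the start of the unread input is read as one phrase.
- **(R2)** If the unread input begins with an available window $P_x$, the phrase is $P_x$.
- **(R3)** Suppose the unread input begins with $a^xb$, where $x\ge1$. If this $b$ starts a separator, or if no expansion begins with $a^xb$, the phrase is the longest available power of $a$ of length at most $x$.

We also use one rule about merges, which holds because a nonterminal that has just been created has exactly two occurrences.

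- **(R4)** If the last symbol $X$ was just created, the next step merges only if the appended symbol also follows the other occurrence of $X$.

For $K=2^s$, $e=s\bmod2$ and $K\le R\le2K$, let $\mathcal I(K,R)$ be the following statement about the current grammar.

1. The nonterminals are the four separators, the strings $a^2,a^4,\dots,a^K$, and the windows $P_r$ with $r<R$.
2. The start rule ends with $\sigma_e$.
3. Every digram containing $A=a^K$ is either $(A,P_r)$ or $(P_r,A)$ with $r<R-K$, or one of
$$(b,A),\quad(\sigma_{1-e},A),\quad(A,\tau_{1-e}),\quad(\tau_{1-e},A),\quad(A,\sigma_e).$$

**Claim 4.** *After Part 1, $\mathcal I(1,1)$ holds.*

*Proof.* After four letters the start rule is $b^2\,b^2$. The next two phrases are both $b^2$. The first of them creates only an overlapping repetition, and the second merges, leaving $b^4\,b^4$. In the same way, the start rule is $b^{16}\,b^{16}$ after 32 letters, and the nonterminals are the four separators.

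The remaining phrases are $b,\ a,\ b^2,\ b,\ a,\ \sigma_0$. Only the second $a$ causes a merge, which creates $P_0\to b\,a$. The only digram containing $a$ is now $(b,a)$. ∎

**Claim 5.** *Reading $\mathsf{Grow}(K,R)$ turns $\mathcal I(K,R)$ into $\mathcal I(K,R+h)$.*

*Proof.* The middle windows of the $T_i$ have indices $R-K,\dots,R-K+h-1$. The windows $C_i$ have indices at least $R-h+1$, which is at least $R-K+h$ because $2h\le K+1$. So all these indices are distinct and lie in $[R-K,R)$.

We show by induction along the string that each $T_i$ is read as $A,\ P_{R-K+i},\ A$, and that the only merges are the last two steps of the second copy of each $T_i$. These two merges create expansions that begin with $a^{R+i}b$.

*Phrases.* The windows and separators are read correctly by (R1) and (R2). At the first $A$ of either copy of $T_i$, the input begins with $a^{R+i}b$, and no expansion begins this way yet. The last $A$ of $T_i$ is followed by a separator or by some $C_j$. In the latter case the input begins with $a^xb$ for some $x\ge K+(R-K+h)=R+h$. In all cases (R3) selects $A$.

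*First half.* Up to and including $\tau_e$, the digrams formed are $(\sigma_e,A)$, $(A,\tau_e)$, and $(A,P_r),(P_r,A)$ for distinct indices $r\ge R-K$. They are all new by $\mathcal I(K,R)$.

*Second half.* Consider the second copy of $T_i$, for $i=h-1,\dots,0$, and let $r=R-K+i$. Its first $A$ follows $\tau_e$ or $C_{i+1}$. The digram $(\tau_e,A)$ is new. The digram $(C_{i+1},A)$ occurred only at the start of the first copy of $T_{i+1}$, which has already been replaced by a nonterminal. So this step does not merge.

The next phrase forms $(A,P_r)$, whose only other occurrence is in the first copy of $T_i$, and merges. The following $A$ merges too. By Lemma 2, both copies of $T_i$ are replaced by a nonterminal with the rule
$$P_{R+i}\to A\,P_r\,A.$$
The next phrase is $C_i$, or $\sigma_e$ if $i=0$. The other occurrence of $P_{R+i}$ is followed by $C_{i+1}$, or by $\tau_e$ if $i=h-1$. These symbols differ, so by (R4) the block ends.

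Finally, every $A$ appended in this string has been absorbed. The only additional digrams containing $A$ are those inside the new rules, and their window indices are below $R+h-K$. ∎

**Claim 6.** *Reading $\mathsf{Double}(K)$ turns $\mathcal I(K,2K)$ into $\mathcal I(2K,2K)$.*

*Proof.* By (R1) and (R3), the phrases are $A,A,\tau_e,A,A,\sigma_{1-e}$. The digrams $(\sigma_e,A)$, $(A,A)$, $(A,\tau_e)$ and $(\tau_e,A)$ are new. The second $(A,A)$ merges and creates $A'=a^{2K}$. By (R4), appending $\sigma_{1-e}$ does not merge. The digrams containing $A'$ are $(\sigma_e,A')$, $(A',\tau_e)$, $(\tau_e,A')$ and $(A',\sigma_{1-e})$. These are allowed, since the parity $e$ flips. ∎

Thus $\mathcal I(L,L)$ holds after Part 2. Also, the letter $a$ no longer occurs as a symbol of the start rule, because all its occurrences were absorbed by the end of $\mathsf{Double}(1)$. We now analyze Part 3, writing $\sigma=\sigma_e$ and $\tau=\tau_e$.

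**Lemma 6.** *Number the copies of $\mathsf{Round}$ by $d=0,\dots,H-1$, and put $E=a^{L+d}$, $u_i=2H-d+i$ and $v_i=H-i$. Copy $d$ is read as the phrase sequence*
$$E\,P_{u_0}\,E\,P_{v_1}\,E\,P_{u_1}\cdots E\,P_{v_H}\,E\,P_{u_H}\,E\,a\ \ \tau\ \ E\,P_{4H-d}\,E\,a\ \ \sigma.\tag{5}$$
*Its only merge occurs at the second phrase $a$ and creates the nonterminal $a^{L+d+1}$.*

*Proof.* We first check that (5) spells $\mathsf{Round}$ for every $d$. Before $\tau$, its maximal runs of $a$ have the following lengths.

| Run | Length |
|---|---|
| up to the $b$ of $P_{u_0}$ | $(L+d)+u_0=L+2H$ |
| from $P_{u_{i-1}}$ to $P_{v_i}$ | $(u_{i-1}+1)+(L+d)+v_i=L+3H$ |
| from $P_{v_i}$ to $P_{u_i}$ | $(v_i+1)+(L+d)+u_i=L+3H+1$ |
| from $P_{u_H}$ to $\tau$ | $(u_H+1)+(L+d)+1=L+3H+2$ |

The two runs after $\tau$ have lengths $L+4H$ and $L+4H+2$, as required.

We now use induction on $d$. At the start of copy $d$, the available windows are $P_0,\dots,P_{L-1}$, and $E$ is the longest available power of $a$. The indices in (5) satisfy
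$$0\le v_i\le H-1,\qquad H+1\le u_i\le3H-d,\qquad 3H+1\le 4H-d<L,$$
so they are distinct and below $L$. Rules (R1) and (R2) select the separators and windows. Wherever (5) has $E$, the input begins with at least $L+d$ letters $a$, and no expansion begins with $a^xb$ for $x\ge L$. So (R3) selects $E$. It also selects each single $a$ before a separator.

It remains to check the digrams. If $d=0$, those already containing $E$ are restricted by $\mathcal I(L,L)$, and none of them is formed by (5). If $d\ge1$, then $E$ was created in the previous copy, and the digrams containing it are
$$(P_{3H-d+1},E),\quad(E,\tau),\quad(P_{4H-d+1},E),\quad(E,\sigma).$$
Here $H\ge2$, so neither of these two window indices appears in (5). Hence $(\sigma,E)$, $(\tau,E)$, the first $(E,a)$, and all digrams of $E$ with a window are new.

The digram $(a,\tau)$ is new as well. The symbol $a$ is absent from the start rule at the beginning of the copy, and no other rule contains both $a$ and a separator.

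The second $(E,a)$ merges with the first. This creates $a^{L+d+1}$ and removes both symbols $a$ from the start rule. By (R4), appending $\sigma$ does not merge. The digrams containing the new nonterminal are those listed above, with $d+1$ in place of $d$. ∎

**Theorem 3.** *For every sufficiently large $n$ there is a string $w\in\{a,b\}^n$ with $g(w)=O(\log^2n)$ and $|\mathsf{Seq}(w)|=\Omega(n^{2/3})$. Consequently, $\alpha_{\mathsf{Seq}}(n)=\Omega(n^{2/3}/\log^2n)$.*

*Proof.* Take the largest power of two $L$ with $|\mathsf{BinStr}(L)|\le n$, and pad $\mathsf{BinStr}(L)$ with letters $a$ to length $n$. Claim 3 gives $L=\Omega(n^{1/3})$ and, together with (1), $g(w)=O(\log^2n)$. The padding follows a separator, so it changes none of the earlier phrases. By Lemma 6, each of the $H$ rounds contains at least $4H$ blocks. By (2), $|\mathsf{Seq}(w)|\ge4H^2=L^2/16$. ∎

## 6 Is the Exponent 2/3 Inevitable?

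The construction above exploits the fact that Sequential waits for a pair to repeat before learning it. LZMW [9] does not wait. It parses $w=f_1\cdots f_z$, where $f_j$ is the longest prefix of the unread input that is a letter or equals $f_if_{i+1}$ for some $i\le j-2$. Its grammar lists the phrases in the start rule and has a rule for each adjacent pair, so its size is $\Theta(z)$. We show that this lowers the exponent to $1/2$.

**Theorem 4.** *On a string with $g(w)=g$, LZMW produces $O(\sqrt{gn}\,\log(2n/g))$ phrases. Moreover, $\alpha_{\mathsf{LZMW}}(n)=O(\sqrt{n\log n})$, and $\alpha_{\mathsf{LZMW}}(n)=\Omega(\sqrt n/\log^2n)$ over a three-letter alphabet.*

*Proof. Upper bound.* Call $j\ge2$ a *head* if $|f_{j-1}|\le2|f_j|$. Fix a power of two $\ell$, and consider the heads with $\ell\le|f_j|<2\ell$. There are at most $n/\ell$ of them.

Label such a head with two items. The first is the string of $6\ell$ letters beginning at the start of $f_{j-1}$, truncated at the end of $w$. The second is $\lfloor|f_{j-1}|/\ell\rfloor\in\{0,1,2,3\}$. By Lemma 1 there are $O(g\ell)$ labels.

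Suppose that heads $j$ and $j'\ge j+2$ have the same label. Since $|f_{j-1}f_j|<6\ell$, the string $f_{j-1}f_j$ matches the input when $f_{j'-1}$ is chosen, and it is available then. Hence $|f_{j'-1}|\ge|f_{j-1}|+\ell$, which contradicts the equality of the second items. So each label is used at most twice, and there are $O(\min\{g\ell,n/\ell\})$ such heads.

Phrase lengths more than halve at each non-head. Thus $j=2$ is a head if it exists, and a head of length below $2\ell$ is directly followed by at most $\log(2\ell)$ non-heads. Summing over powers of two,
$$z\le1+\sum_\ell O\big(\min\{g\ell,n/\ell\}\log(4\ell)\big)=O\big(\sqrt{gn}\,\log(2n/g)\big).$$
The bound on the ratio follows from $g=\Omega(\log n)$.

*Lower bound.* For $K=1,2,4,\dots,L$, put $A=a^K$, $S_K=c\,a^{2K-2}$, and $W_i=a^iba^{K-1-i}$ for $0\le i<K$. The input is the concatenation of the stages
$$A\,W_0\,A\,W_1\cdots A\,W_{K-1}\,A\,A\,S_K\;=\;a^K\,(b\,a^{2K})^K\,S_K.$$
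We claim that the left-hand side lists the phrases of each stage. The induction hypothesis for stage $K$ has three parts.

- The strings $A$ and $W_0,\dots,W_{K-1}$ are available at its start.
- Every string without $c$ that was learned earlier has length at most $K$.
- Every string with $c$ that is available during the stage is some $S_{K'}$ with $K'\le K$, or some $a^{K'}S_{K'}$ with $K'<K$. The string $S_K$ is available after the first phrase of the stage.

This holds for $K=1$. Within stage $K$, the strings without $c$ that are learned are $AW_i$, $W_iA$ and $AA$. They match the input at a listed phrase boundary only at the place where they are first formed, and there they are not yet available. A string containing $c$ matches at a listed boundary only at the phrase $S_K$, where $S_K$ is the longest choice. So the phrases are as claimed.

The strings $W_iA$ and $AW_i$ are all the strings of length $2K$ with one $b$ and otherwise only $a$'s, and $AA=a^{2K}$. The remaining strings learned are $a^KS_K$ and, after the first phrase of the next stage, $S_Ka^{2K}=S_{2K}$. This proves the hypothesis for $2K$.

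The input has length $O(L^2)$ and at least $2L$ phrases. By (1) it has a grammar of size $O(\log^2L)$. Choosing $L$ maximal and padding with letters $a$ gives the bound for every large $n$. ∎

## A Frames and Blocks: Missing Proofs

*Proof of Lemma 1.* Take a smallest grammar for $w$. Its right-hand sides have fewer than $g$ boundaries between adjacent symbols. For each boundary, form a frame from the expansion of that rule by keeping up to $m$ letters on each side of the boundary.

Consider an occurrence of a substring of length between 2 and $m$, and the lowest node of the derivation tree that covers it. The occurrence crosses a boundary in the rule of that node, so it lies in the corresponding frame. Every single letter of $w$ lies in a substring of length 2. Finally, a frame has at most $2m$ substrings of any given length. ∎

*Proof of Lemma 2.* We use induction on $j$, and also show that every nonterminal occurs at least twice in $G_j$. A non-merging step only appends a symbol, which settles the case of a simple block.

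Let $B_j$ be compound. We show that after each phrase $Y_i$ with $i\ge2$, the grammar has the stated form with $Y_1\cdots Y_i$ in place of $Y_1\cdots Y_k$. In a grammar of this form, $X$ occurs exactly twice and every old nonterminal occurs as often as in $G_{j-1}$. In particular, no old rule is deleted.

For $i=2$, the other occurrence of $Y_1Y_2$ does not overlap the two appended symbols. It therefore lies in $G_{j-1}$, and the merge gives the stated form.

Now suppose the form holds for $i$ and that appending $Y_{i+1}$ merges. We have $Y_{i+1}\ne X$, because two disjoint copies of $XX$ would need four occurrences of $X$ and only three would be present. So the other copy of $XY_{i+1}$ consists of the other occurrence of $X$ and the symbol of $G_{j-1}$ that follows it. The merge creates a rule $X'\to XY_{i+1}$, which holds the only remaining occurrence of $X$. Expanding that occurrence gives $X'\to Y_1\cdots Y_{i+1}$, as required. ∎

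## B Lower Bound: Missing Proof

*Proof of Claim 3.* As strings, $T_i=P_{R+i}$ and $C_i=P_{R-i}$. In either half of $\mathsf{Grow}(K,R)$, the run of $a$'s between the $b$'s of $T_{i-1}$ and $C_i$ has length $2R$. The run between the $b$'s of $C_i$ and $T_i$ has length $2R+1$. Hence
$$\mathsf{Grow}(K,R)=a^Rb\,\big(a^{2R}b\,a^{2R+1}b\big)^{h-1}a^{R+h}\ \tau_e\ a^{R+h-1}b\,\big(a^{2R+1}b\,a^{2R}b\big)^{h-1}a^{R+1}\ \sigma_e.$$
This string has length $O(K^2)$, so Parts 1 and 2 have total length $O(L^2)$. Part 3 has $H$ rounds of length $O(L^2)$ each, which gives the length bound $O(L^3)$.

Each $\mathsf{Grow}$ string, each $\mathsf{Double}$ string, and the whole of Part 3 is obtained from letters by a constant number of concatenations and powers with exponents $O(L)$. By (1), each has a grammar of size $O(\log L)$. There are $O(\log L)$ of these strings, so $g(\mathsf{BinStr}(L))=O(\log^2L)$. ∎
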